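\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\title{Early State Exclusion for Jacobi Matrices of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum chain with perfect state transfer has early state exclusion if its first qubit is completely vacated before the first transfer. For five qubits and a centered spectrum, this is known to be impossible exactly when the eigenvalues satisfy a divisibility condition. We show that this criterion is valid for $M$ qubits if and only if $M\le7$ or $M=9$. The case $M=7$ was conjectured by Escobar and Garcia. We also prove two results for chains of every length. Exclusion is impossible if the middle third of the spectrum has the smallest admissible spacing, and one third is sharp. Exclusion always occurs if the divisibility condition already fails for the first two eigenvalues above the center. For four and five qubits we find the exact number of exclusions.
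\end{abstract}

\maketitle

\section{Introduction}

A chain of permanently coupled qubits can carry a quantum state from one part of a device to another without external control. This idea goes back to Bose \cite{B03}. With suitably chosen couplings the state arrives with probability one, and the design of such chains is an inverse eigenvalue problem (see \cite{Kay10,VZh12}).

This paper concerns early state exclusion (ESE), in which the sending qubit is vacated before the first perfect state transfer (PST). In \cite{ESE}, Bailey, Costa, Derevyagin, Findley, and Zuang ruled out ESE for two and three qubits and for equidistant spectra, and they produced it for every even length starting from four. Enriquez and Minenkova \cite{EM} proved that a PST chain with spectrum $\{c,c\pm y,c\pm x\}$, $x>y>0$, avoids ESE exactly when $x/y$ is an integer. Escobar and Garcia \cite{EG} treated two one-parameter families of 7-qubit chains and conjectured that the analogous divisibility criterion holds for seven qubits. In \cite{EGM}, Escobar, Garcia, and Minenkova constructed families with and without ESE for longer chains of every odd length. They also gave examples showing that the criterion does not extend to all lengths. Our goal is to find exactly the lengths for which it holds, and to give conditions that apply to every length.

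A single excitation in a chain of $M=N+1\ge2$ qubits evolves under $e^{-itJ}$, where
\[
J=\begin{bmatrix}
a_0&b_0&&\\
b_0&a_1&\ddots&\\
&\ddots&\ddots&b_{N-1}\\
&&b_{N-1}&a_N
\end{bmatrix},\qquad a_k\in\mathbb R,\quad b_k>0.
\]
Let $\lambda_0<\dots<\lambda_N$ be the eigenvalues of the Jacobi matrix $J$. The spectrum is \emph{centered} if $\lambda_k+\lambda_{N-k}=2c$ for some $c$ and all $k$, and \emph{symmetric} if in addition $c=0$. We denote the positive numbers among the $\lambda_k-c$ by
\[
\mu_1<\mu_2<\dots<\mu_n,\qquad n=\lfloor M/2\rfloor .
\]
A centered spectrum is \emph{divisible} if every $\mu_j$ is an integer multiple of $\mu_1$.

\subsection{Perfect State Transfer}

Let ${\bf e}_0,\dots,{\bf e}_N$ be the standard basis of $\mathbb C^{M}$. We say that $J$ realizes PST at time $T>0$ if
\begin{equation}\label{PST}
e^{-iTJ}{\bf e}_0=e^{i\phi}{\bf e}_N
\end{equation}
for some real $\phi$. By \cite{Kay10,VZh12}, this is equivalent to the following two conditions:
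\begin{enumerate}
\item $J$ is persymmetric, meaning that $a_k=a_{N-k}$ and $b_k=b_{N-1-k}$;
\item every gap $\lambda_{k+1}-\lambda_k$ is an odd multiple of $\pi/T$.
\end{enumerate}
Any $M$ distinct real numbers form the spectrum of exactly one persymmetric Jacobi matrix (see \cite{BG,H74}). Throughout, $T_0$ is the first PST time.

Let $2\le d\le M$ and $d\equiv M\pmod 2$. We say that the spectrum has a \emph{core of size $d$} if the gaps between its $d$ middle eigenvalues all have the smallest admissible value $\pi/T_0$. No condition is put on the other gaps. Spectra of this shape were used by Kay, Kim, and Tamon \cite{KKT} to reduce sensitivity to timing errors.

\subsection{Early State Exclusion}

Following \cite{ESE}, a matrix $J$ realizing PST has ESE at time $t$ if
\[
0<t<T_0\qquad\text{and}\qquad\langle e^{-iJt}{\bf e}_0,{\bf e}_0\rangle=0 .
\]
Each such $t$ is called an ESE occurrence.

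\subsection{Main Results}

In the three theorems below, a \emph{chain of size $M$} is an $M\times M$ Jacobi matrix that has a centered spectrum and realizes PST. The proofs are completed in Section~3.

\begin{theorem}\label{main}
If $M\in\{2,3,4,5,6,7,9\}$, then a chain of size $M$ has no ESE if and only if its spectrum is divisible. If $M=8$ or $M\ge10$, then there are chains of size $M$ with divisible spectra and arbitrarily many ESE occurrences.
\end{theorem}

The case $M=5$ is the criterion of \cite{EM}, and the case $M=7$ is the conjecture in \cite[Section~4]{EG}. We will see that a spectrum is divisible exactly when it has a core of size 2 (for even $M$) or 3 (for odd $M$). The list of sizes therefore comes from the next theorem.

\begin{theorem}\label{third}
Let $2\le d\le M$ and $d\equiv M\pmod2$.
\begin{enumerate}[(i)]
\item If $M\le3d$, then no chain of size $M$ with a core of size $d$ has ESE.
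\item If $M>3d$, then there are chains of size $M$ with a core of size $d$ and arbitrarily many ESE occurrences.
\end{enumerate}
\end{theorem}

The result of \cite{ESE} on equidistant spectra is the case $d=M$. Our last theorem shows that the condition which forces ESE in \cite{EM} forces it in every size, whatever the remaining eigenvalues are. For even sizes its first assertion follows from \cite{ESE}, so the new case is that of odd $M\ge7$.

\begin{theorem}\label{second}
Consider a chain of size $M\ge4$, and write $\mu_2/\mu_1=x/y$ in lowest terms. If $y>1$, then the chain has ESE. Moreover, the number of ESE occurrences is exactly $y-1$ if $M=5$, and exactly $(y-1)/2$ if $M=4$.
\end{theorem}

\section{ESE for Chains with Symmetric Spectra}

In this section the spectrum $\Lambda$ of $J$ is symmetric and $T_0=\pi$. The gaps are then odd integers. They have no common divisor $g>1$, since otherwise PST would occur at time $\pi/g$. This has the following consequences.
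\begin{itemize}
\item If $M$ is odd, the $\mu_j$ are integers with greatest common divisor 1, and $\mu_1$ is odd. So $\Lambda$ is divisible if and only if $\mu_1=1$, that is, if and only if it has a core of size 3.
\item If $M$ is even, the $2\mu_j$ are odd integers with greatest common divisor 1. So $\Lambda$ is divisible if and only if $\mu_1=\frac12$, that is, if and only if it has a core of size 2.
\end{itemize}

For any set $\Lambda=-\Lambda$ of $m$ real numbers, put $\chi(x)=\prod_{\lambda\in\Lambda}(x-\lambda)$ and
\begin{equation}\label{G}
G_\Lambda(s)=i^{1-m}\sum_{\lambda\in\Lambda}\frac{e^{i\lambda s}}{\chi'(\lambda)} .
\end{equation}
The terms for $\lambda$ and $-\lambda$ are complex conjugates, so $G_\Lambda$ is real. By partial fractions, its Laplace transform is
\begin{equation}\label{Lap}
\widehat G_\Lambda(p)=\int_0^\infty e^{-ps}G_\Lambda(s)\,ds=\prod_{\lambda\in\Lambda}\frac1{p-i\lambda},\qquad p>0 .
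\end{equation}
In particular, $G_\Lambda(s)=s^{m-1}/(m-1)!+O(s^m)$ is positive for small $s>0$.

If $P$ is a monic polynomial of degree $N$, then ${\bf e}_0^\top P(J){\bf e}_N=b_0\cdots b_{N-1}$, because $J$ is tridiagonal. Hence \eqref{PST} and Sylvester's formula give, for the spectrum $\Lambda$ of $J$,
\[
\langle e^{-iJ(\pi-s)}{\bf e}_0,{\bf e}_0\rangle
=e^{i\phi}\,{\bf e}_0^\top e^{iJs}{\bf e}_N
=e^{i\phi}\,i^Nb_0\cdots b_{N-1}\,G_\Lambda(s).
\]
Thus \emph{the ESE occurrences correspond to the zeros of $G_\Lambda$ in $(0,\pi)$.}

For odd $M$, the cosine polynomial $G_\Lambda$ appeared, up to a constant factor, in the work of Lukacs and Sz\'asz \cite{LS} on characteristic functions. They decided its nonnegativity for six classes of frequencies, so particular spectra treated below may also fall under their results.

\subsection{Case when the core is at least a third of the spectrum}

Let
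\[
C_m=\left\{-\tfrac{m-1}2,\,-\tfrac{m-3}2,\,\dots,\,\tfrac{m-1}2\right\}.
\]
A core of size $d$ is then the set $C_d$. By \eqref{G} and the binomial theorem,
\begin{equation}\label{equi}
G_{C_m}(s)=\frac{(2\sin\frac s2)^{m-1}}{(m-1)!}.
\end{equation}

We use three classical identities (see \cite[Sections 2.2, 4.3, 10.1]{Bailey}), with the notation $(\alpha)_l=\alpha(\alpha+1)\cdots(\alpha+l-1)$. The first is the Pfaff--Saalsch\"utz sum: if $\gamma+\delta=\alpha+\beta-k+1$, then
\begin{equation}\label{Saal}
\sum_{l=0}^k\frac{(-k)_l(\alpha)_l(\beta)_l}{l!\,(\gamma)_l(\delta)_l}
=\frac{(\gamma-\beta)_k(\delta-\beta)_k}{(\gamma)_k(\delta)_k}.
\end{equation}
The second is Dougall's sum
\begin{multline}\label{Doug}
\sum_{j=0}^l\frac{\alpha+2j}{\alpha}\,
\frac{(\alpha)_j(\beta)_j(\gamma)_j(-l)_j}{j!\,(1+\alpha-\beta)_j(1+\alpha-\gamma)_j(1+\alpha+l)_j}\\
=\frac{(1+\alpha)_l(1+\alpha-\beta-\gamma)_l}{(1+\alpha-\beta)_l(1+\alpha-\gamma)_l}.
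\end{multline}
The third is Clausen's formula: for $|z|<1$,
\begin{equation}\label{Clau}
\sum_{m\ge0}\frac{(2\alpha)_m(2\beta)_m(\alpha+\beta)_m}{m!\,(2\alpha+2\beta)_m(\alpha+\beta+\frac12)_m}z^m
={}_2F_1\!\left(\alpha,\beta;\alpha+\beta+\tfrac12;z\right)^2 .
\end{equation}

We begin with a set made of three equal blocks. The second step of the proof is the sum-of-squares method of Askey and Gasper \cite{AG,Gasper}. We claim no novelty for that step and include it for completeness.

\begin{claim}\label{blocks}
Let $d\ge2$ and $k\ge0$ be integers, and let
\[
B=(C_d-d-k)\cup C_d\cup(C_d+d+k).
\]
Then $G_B>0$ on $(0,\pi)$.
\end{claim}

\begin{proof}
\emph{Step 1.} Apply \eqref{Saal} with $\alpha=k+2d$, $\beta=d$, and $\gamma,\delta=\frac{3d+1}2\pm ip$. Here
\begin{align*}
(\gamma)_l(\delta)_l&=\prod_{t=0}^{l-1}\Big(p^2+\big(\tfrac{3d+1}2+t\big)^2\Big)
=\frac{\widehat G_{C_{3d}}(p)}{\widehat G_{C_{3d+2l}}(p)},\\
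(\gamma-\beta)_k(\delta-\beta)_k&=\prod_{t=0}^{k-1}\Big(p^2+\big(\tfrac{d+1}2+t\big)^2\Big)
=\frac{\widehat G_B(p)}{\widehat G_{C_{3d+2k}}(p)}.
\end{align*}
The last equality holds because $B$ is $C_{3d+2k}$ without the points $\pm(\frac{d+1}2+t)$, $0\le t<k$. Multiplying \eqref{Saal} by $\widehat G_{C_{3d}}$ and inverting the Laplace transform, we get
\[
G_B=\sum_{l=0}^k\frac{(-k)_l(k+2d)_l(d)_l}{l!}\,G_{C_{3d+2l}} .
\]
Since $(3d)_{2l}=4^l(\frac{3d}2)_l(\frac{3d+1}2)_l$, formula \eqref{equi} turns this into
\[
G_B(s)=G_{C_{3d}}(s)\,\Phi\big(\sin^2\tfrac s2\big),\qquad
\Phi(z)=\sum_{l=0}^k\frac{(-k)_l(k+2d)_l(d)_l}{l!\,(\frac{3d}2)_l(\frac{3d+1}2)_l}z^l .
\]

\emph{Step 2.} It remains to show that $\Phi>0$ on $(0,1)$. Taking $\alpha=2d-1$, $\beta=\frac d2$, and $\gamma=\frac{d-1}2$ in \eqref{Doug} gives
\[
\frac1{(\frac{3d}2)_l(\frac{3d+1}2)_l}=\frac1{(d+\frac12)_l}\sum_{j=0}^l\omega_j\frac{(-l)_j}{(2d)_{l+j}},
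\]
where
\[
\omega_j=\frac{2d-1+2j}{2d-1}\cdot\frac{(2d-1)_j(\frac d2)_j(\frac{d-1}2)_j}{j!\,(\frac{3d}2)_j(\frac{3d+1}2)_j}.
\]
Every $\omega_j$ is positive because $d\ge2$. Substitute this into $\Phi$, write $l=j+m$, and use $(-l)_j/l!=(-1)^j/m!$. The result is
\[
\Phi(z)=\sum_{j=0}^k\Omega_jz^j\sum_{m=0}^{k-j}\frac{(j-k)_m(k+2d+j)_m(d+j)_m}{m!\,(2d+2j)_m(d+j+\frac12)_m}z^m,
\]
with
\[
\Omega_j=\omega_j\,\frac{k!}{(k-j)!}\,\frac{(k+2d)_j(d)_j}{(d+\frac12)_j(2d)_{2j}}>0 .
\]
By \eqref{Clau} with $2\alpha=j-k$ and $2\beta=k+2d+j$, each inner sum is the square of a real number. For $j=k$ it equals 1. Hence $\Phi(z)\ge\Omega_kz^k>0$.
\end{proof}

Next we let the outer eigenvalues move freely. The first identity in the proof is the knot insertion rule of spline theory, applied to the squares of the eigenvalues.

\begin{claim}\label{NoESE}
If $\Lambda$ has a core of size $d$ and $M\le3d$, then $J$ does not have ESE.
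\end{claim}

\begin{proof}
Let $\mathcal N=\{\frac{d+1}2,\frac{d+3}2,\dots\}$. For a finite set $V\subset\mathcal N$, write $G[V]=G_{C_d\cup V\cup(-V)}$. Its Laplace transform is
\begin{equation}\label{LapV}
\widehat G_{C_d}(p)\prod_{\nu\in V}\frac1{p^2+\nu^2}.
\end{equation}
We have $G_\Lambda=G[V]$ for a set $V$ with $|V|=(M-d)/2\le d$. We prove that $G[V]>0$ on $(0,\pi)$ for all $V\subset\mathcal N$ with $|V|\le d$, with no parity condition on the gaps.

First let $|V|=d$, and use induction on $\beta-\alpha$, where $\alpha=\min V$ and $\beta=\max V$. If $V$ consists of consecutive elements of $\mathcal N$, then Claim~\ref{blocks} applies. Otherwise choose $\nu\in\mathcal N\setminus V$ with $\alpha<\nu<\beta$, and put $W=V\cup\{\nu\}$. There is $\tau\in(0,1)$ such that
\[
p^2+\nu^2=\tau(p^2+\alpha^2)+(1-\tau)(p^2+\beta^2).
\]
By \eqref{LapV},
\[
G[V]=\tau\,G[W\setminus\{\alpha\}]+(1-\tau)\,G[W\setminus\{\beta\}].
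\]
Both sets on the right have $d$ elements and a smaller diameter than $V$. So $G[V]>0$ on $(0,\pi)$.

Now use downward induction on $|V|$. The empty set is covered by \eqref{equi}, so let $0<|V|<d$ and $\beta=\max V$. For $\nu=\beta,\beta+1,\dots$, put $V_\nu=(V\setminus\{\beta\})\cup\{\nu\}$. By \eqref{LapV} and the induction hypothesis,
\[
G[V_\nu]-G[V_{\nu+1}]=(2\nu+1)\,G[V_\nu\cup\{\nu+1\}]>0\quad\text{on }(0,\pi).
\]
Also $G[V_\nu]\to0$ as $\nu\to\infty$, since all the denominators in \eqref{G} tend to infinity in modulus. For each $s\in(0,\pi)$, the sequence $G[V_\nu](s)$ therefore decreases strictly to zero. Its first term $G[V](s)$ must be positive.
\end{proof}

\subsection{Case when the core is less than a third of the spectrum}

Beyond the threshold, two distant clusters of eigenvalues can outweigh the core.

\begin{claim}\label{sharp}
Let $d\ge2$ and $M=d+2r$ with $r>d$. For an integer $k\ge0$, put $L=\frac{d+1}2+2k$ and
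\[
\Lambda=C_d\cup\{\pm L,\pm(L+1),\dots,\pm(L+r-1)\}.
\]
The persymmetric Jacobi matrix with spectrum $\Lambda$ realizes PST with $T_0=\pi$. For all large $k$ it has at least $L/2-2$ ESE occurrences.
\end{claim}

\begin{proof}
Every gap is $1$ or $2k+1$, and the gap $1$ occurs, so $T_0=\pi$. Let $k\to\infty$. For $\lambda\in C_d$ we have $1/\chi'(\lambda)=O(L^{-2r})=o(L^{-d-r})$. For $0\le l<r$ we have
\[
\chi'(L+l)=(1+o(1))\,2^rL^{d+r}(-1)^{r-1-l}\,l!\,(r-1-l)! .
\]
Hence, uniformly in real $s$,
\begin{align*}
2^{r-1}(r-1)!\,L^{d+r}G_\Lambda(s)
&=\operatorname{Re}\big[i^{1-M}e^{iLs}(e^{is}-1)^{r-1}\big]+o(1)\\
&=\big(2\sin\tfrac s2\big)^{r-1}\cos\big((L+\tfrac{r-1}2)s+\psi\big)+o(1),
\end{align*}
where $\psi=(r-M)\pi/2$. On $[\frac\pi2,\pi]$ the factor in front of the cosine is at least 1, and the cosine takes the values $\pm1$ alternately at no fewer than $L/2-1$ points. For large $k$, the function $G_\Lambda$ has a zero between any two consecutive ones.
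\end{proof}

\subsection{Case when the spectrum is not divisible}

For even sizes, the argument of \cite[Section~4]{ESE} already gives what we need. We recall it briefly.

\begin{claim}[\cite{ESE}]\label{even}
If $M$ is even and $\Lambda$ is not divisible, then $J$ has ESE.
\end{claim}

\begin{proof}
By \eqref{G}, $G_\Lambda(s)$ is a nontrivial combination of the functions $\sin\mu_js$. Since the $2\mu_j$ are odd, $G_\Lambda(\pi-t)=Q(\cos\frac t2)$, where $Q$ is a nontrivial combination of the Chebyshev polynomials of the first kind of degrees $2\mu_1,\dots,2\mu_n$. For the Chebyshev weight, $Q$ is orthogonal to all polynomials of degree less than $2\mu_1$. So it changes sign at least $2\mu_1\ge3$ times in $(-1,1)$. Being odd, it has a zero in $(0,1)$.
\end{proof}

For the rest of this subsection let $M=2n+1\ge5$. Put $f=\mu_1^2\cdots\mu_n^2\,G_\Lambda$. By \eqref{G} and \eqref{Lap},
\begin{equation}\label{f}
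f(s)=1+\sum_{j=1}^n(-1)^jw_j\cos\mu_js,\qquad
w_j=\prod_{l\ne j}\left|1-\frac{\mu_j^2}{\mu_l^2}\right|^{-1},
\end{equation}
and
\begin{equation}\label{Lapf}
\widehat f(p)=\frac1p\prod_{l=1}^n\frac{\mu_l^2}{p^2+\mu_l^2}.
\end{equation}
The constant term in \eqref{f} rules out the orthogonality argument, so we average instead. Let
\[
S=\{j:\ \mu_1\text{ divides }\mu_j\}
\]
and
\[
h(u)=\frac1{\mu_1}\sum_{k=0}^{\mu_1-1}f\Big(u+\frac{2\pi k}{\mu_1}\Big)
=1+\sum_{j\in S}(-1)^jw_j\cos\mu_ju .
\]
The function $f$ is even, $2\pi$-periodic, and positive for small $s>0$. Therefore,
\begin{equation}\label{pos}
\text{if $J$ does not have ESE, then $f\ge0$ and $h\ge0$ on $\mathbb R$.}
\end{equation}

The next proof tests $h$ against two measures. Both are familiar from extremal problems of Carath\'eodory--Fej\'er type (see \cite{KR}), and the second is Fej\'er's extremal kernel.

\begin{claim}\label{mu2}
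If $M\ge5$ is odd and $\mu_1$ does not divide $\mu_2$, then $J$ has ESE.
\end{claim}

\begin{proof}
Suppose not, so that $h\ge0$. Let $K=\{\mu_j/\mu_1:\ j\in S,\ j\ne1\}$, which is a set of integers greater than 1. If $K$ is empty, then $h(0)=1-w_1<0$, a contradiction. So we may define
\[
\kappa=\min K,\qquad\varepsilon=1-\kappa^{-2},\qquad P=\prod_{k\in K}(1-k^{-2}).
\]
Since $2\notin S$, we have $\mu_2<\kappa\mu_1$. Keeping in $1/w_1=\prod_{l\ge2}(1-\mu_1^2/\mu_l^2)$ only the factors with $l=2$ or $l\in S$, we get
\begin{equation}\label{upper}
1/w_1<\varepsilon P .
\end{equation}
Let $\sigma$ be a probability measure with $\int\cos ku\,d\sigma(u)=0$ for all $k\in K$. Integrating the inequality $h(u/\mu_1)\ge0$ gives
\begin{equation}\label{test}
1/w_1\ge\int\cos u\,d\sigma(u).
\end{equation}
We also note that, by Bernoulli's inequality, for $0\le z\le1$,
\begin{equation}\label{cos}
\cos\frac{\pi z}2=\prod_{m=1,3,5,\dots}\Big(1-\frac{z^2}{m^2}\Big)\ge(1-z^2)^{\pi^2/8}\ge(1-z^2)^{5/4}.
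\end{equation}

First let $\sigma$ be the distribution of $\sum_{k\in K}\pm\frac\pi{2k}$ with independent fair signs. Then $\int\cos\xi u\,d\sigma(u)=\prod_{k\in K}\cos\frac{\pi\xi}{2k}$, which vanishes for $\xi\in K$. By \eqref{test} and \eqref{cos}, $1/w_1\ge P^{5/4}$. Comparing with \eqref{upper} gives $P<\varepsilon^4$, and then \eqref{upper} gives
\begin{equation}\label{five}
1/w_1<\varepsilon^5 .
\end{equation}

Next put $s_l=\sin\frac{\pi l}{\kappa+1}$, and let $\sigma$ have density proportional to $|\sum_{l=1}^\kappa s_le^{ilu}|^2$ on $[-\pi,\pi]$. This density is a cosine polynomial of degree $\kappa-1$, so \eqref{test} applies. Since $s_0=s_{\kappa+1}=0$ and $s_{l-1}+s_{l+1}=2s_l\cos\frac\pi{\kappa+1}$,
\[
\int\cos u\,d\sigma(u)=\frac{\sum_{l=1}^{\kappa}s_ls_{l+1}}{\sum_{l=1}^\kappa s_l^2}=\cos\frac\pi{\kappa+1}.
\]
We have $(\kappa+1)^2\ge\kappa^2+4$ and $\varepsilon^{-4}\ge1+4\kappa^{-2}$. Hence \eqref{test} and \eqref{cos} yield
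\[
\frac1{w_1}\ge\Big(1-\frac4{(\kappa+1)^2}\Big)^{5/4}
\ge\Big(\frac{\kappa^2}{\kappa^2+4}\Big)^{5/4}\ge\varepsilon^5 .
\]
This contradicts \eqref{five}.
\end{proof}

\begin{claim}\label{more}
Let $M=2n+1\ge5$. Then $J$ has ESE in each of the following cases:
\begin{enumerate}[(a)]
\item $S=\{1,\dots,m\}$ for some $m<n$;
\item exactly one of the indices $1,\dots,n$ is missing from $S$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) By \eqref{pos}, it is enough to find a negative value of $h$. Take $\mu_m^2<R<\mu_{m+1}^2$. By the residue theorem,
\[
h(u)=\frac1{2\pi i}\oint_{|\zeta|=R}\frac{\cos(u\sqrt\zeta)}{\prod_{l=1}^n(1-\zeta/\mu_l^2)}\,\frac{d\zeta}\zeta .
\]
On this circle,
\[
\frac{(-1)^m}{\prod_{l=1}^n(1-\zeta/\mu_l^2)}
=\prod_{l\le m}\sum_{k\ge1}\Big(\frac{\mu_l^2}\zeta\Big)^k\cdot
\prod_{l>m}\sum_{k\ge0}\Big(\frac\zeta{\mu_l^2}\Big)^k
=:\sum_{k\in\mathbb Z}\rho_k\zeta^{-k}.
\]
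Consequently,
\[
h(u)=(-1)^m\sum_{k\ge0}(-1)^kt_k,\qquad t_k=\frac{\rho_ku^{2k}}{(2k)!}.
\]
Every $\rho_k$ is positive, since $1\le m<n$. So $h(0)<0$ if $m$ is odd.

Let $m$ be even. A convolution of finite positive log-concave sequences is log-concave (see \cite[Proposition~2]{St}). Applying this to truncations of the geometric series above and passing to the limit, we see that $\rho_{k+1}/\rho_k$ is nonincreasing. Choose $u^2=6\rho_0/\rho_1$. Then $t_1=3t_0$, and
\[
\frac{t_{k+1}}{t_k}\le\frac6{(2k+1)(2k+2)}\le\frac12\qquad\text{for }k\ge1 .
\]
Therefore $h(u)\le t_0-t_1+t_2\le-t_0/2<0$.

(b) Suppose that $J$ does not have ESE. Let $j\ge2$ be the missing index, and write $\mu=\mu_j$. Then $h(u)=f(u)-(-1)^jw_j\cos\mu u$. If $j$ is even, then $h(0)=-w_j<0$, contrary to \eqref{pos}.

So $j$ is odd and $j\ge3$. By \eqref{pos}, $f(u)\ge\max\{0,-w_j\cos\mu u\}$, and hence
\[
\widehat f(2\mu)\ge w_j\int_{\pi/(2\mu)}^{3\pi/(2\mu)}(-\cos\mu u)\,e^{-2\mu u}\,du
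=\frac{w_j}{5\mu}\big(e^{-\pi}+e^{-3\pi}\big).
\]
On the other hand, \eqref{f} shows that $w_j\ge\prod_{l<j}\mu_l^2/\mu^2$. So \eqref{Lapf} gives
\[
\widehat f(2\mu)\le\frac1{2\mu}\cdot\frac15\prod_{l<j}\frac{\mu_l^2}{4\mu^2}\le\frac{w_j}{5\mu}\cdot\frac1{32}.
\]
The two bounds are incompatible, because $e^\pi<32$.
\end{proof}

\subsection{Case of four or five qubits}

For these sizes the zeros can be counted exactly.

\begin{claim}\label{count}
Let $\mu_2/\mu_1=x/y$ in lowest terms. Then $J$ has exactly $(y-1)/2$ ESE occurrences if $M=4$, and exactly $y-1$ if $M=5$.
\end{claim}

\begin{proof}
We have $(x,y)=(2\mu_2,2\mu_1)$ for $M=4$ and $(x,y)=(\mu_2,\mu_1)$ for $M=5$. In both cases $y$ is odd. Put
\[
g_\pm(\theta)=x\sin y\theta\pm y\sin x\theta .
\]
By \eqref{G}, $G_\Lambda(2\theta)$ is a positive multiple of $g_-(\theta)$ if $M=4$, and of $g_-(\theta)g_+(\theta)$ if $M=5$. Since $x$ and $y$ are coprime, $\sin x\theta$ and $\sin y\theta$ have no common zero in $(0,\frac\pi2)$, and so neither do $g_+$ and $g_-$. It suffices to show that each of them has exactly $(y-1)/2$ zeros there.

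At such a zero, $x|\sin y\theta|=y|\sin x\theta|\ne0$, and therefore $|\cos y\theta|>|\cos x\theta|$. So the derivative $g_\pm'(\theta)=xy(\cos y\theta\pm\cos x\theta)$ is nonzero and has the sign of $\cos y\theta$.

Let $\theta_k=\frac{(2k+1)\pi}{2y}$ for $0\le k\le\frac{y-1}2$, so that the last of these points is $\frac\pi2$. Since $x>y$, the sign of $g_\pm(\theta_k)$ is $(-1)^k$. Thus each of the $(y-1)/2$ intervals $(\theta_{k-1},\theta_k)$ contains a zero. It contains only one, since $\cos y\theta$ keeps its sign there, while the derivatives at two consecutive simple zeros have opposite signs.

Finally, $g_\pm$ is positive for small $\theta>0$. At a first zero in $(0,\theta_0)$ its derivative would be nonpositive, although $\cos y\theta>0$ there. So this interval contains no zero.
\end{proof}

\section{ESE for Chains with Centered Spectra}

Let $H$ be a chain with center $c$ and first PST time $T_0$, and put $J=\frac{T_0}\pi(H-cI)$. Then
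\[
e^{-itH}=e^{-ict}\,e^{-i(\pi t/T_0)J}.
\]
So $J$ has a symmetric spectrum, first realizes PST at time $\pi$, and has as many ESE occurrences as $H$. The ratios $\mu_j/\mu_1$ and the sizes of cores are unchanged. We may therefore work in the setting of Section~2.

\begin{proof}[Proof of Theorem~\ref{third}]
Part (i) is Claim~\ref{NoESE}. Part (ii) is Claim~\ref{sharp} with $r=(M-d)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
If $y>1$, then ESE occurs by Claim~\ref{even} for even $M$ and by Claim~\ref{mu2} for odd $M$. The counts are given by Claim~\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Recall that divisibility means having a core of size 2 for even $M$, and of size 3 for odd $M$. By Theorem~\ref{third}, it excludes ESE for even $M\le6$ and odd $M\le9$. By the same theorem, it allows arbitrarily many occurrences for even $M\ge8$ and odd $M\ge11$.

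It remains to show that, for the listed sizes, a spectrum that is not divisible gives ESE. For $M\le3$ there is no such spectrum, and for even $M$ we use Claim~\ref{even}. Let $M\in\{5,7,9\}$. Then $n\le4$, and $S$ is a proper subset of $\{1,\dots,n\}$ containing 1. If $2\notin S$, then Claim~\ref{mu2} applies. If $S=\{1,2\}$ or $S=\{1,2,3\}$, then Claim~\ref{more}(a) applies. The only other possibility is $n=4$ and $S=\{1,2,4\}$, which is covered by Claim~\ref{more}(b).
\end{proof}

\section{Future Directions}

For $M=8$ and $M\ge10$, divisibility does not guarantee the absence of ESE, but it may still be necessary for it. This is true for all even sizes by Claim~\ref{even}. For odd $M\ge11$ we have proved it only in the situations of Claims~\ref{mu2} and~\ref{more}, and we do not know whether it always holds. The first cases they leave out are $M=11$ with $S=\{1,2,4\}$ or $S=\{1,2,5\}$.

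Our arguments also depend on $G_\Lambda$ being real. They say nothing about spectra that are not centered, even for five qubits.

\end{document}
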